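# Simultaneous prescribed extreme values of L-functions on the critical line

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathcal S_0$ consist of $\zeta(s)$, the primitive Dirichlet $L$-functions, and the $L$-functions of holomorphic newforms and weight-zero Maass newforms. Put $\theta=7/64$ and $V=\sqrt{\log T/\log\log T}$. For distinct $L_1,\dots,L_H$, we want the largest possible $D$ in

$$\max_{T\le t\le 2T}\ \min_{j\le H}|L_j(\tfrac12+it)|\ \ge\ \exp\left((1+o(1))\sqrt{\frac{D\log T}{H\log\log T}}\right).\tag{1}$$

**Previous results.**

- For $H=1$, Soundararajan's resonance method gives $D=1$ [Sd, AP].
- For $H=2$, Heap and Li [HL] obtain $D=17/33$ in degree one and $D=(1-2\theta)/6=0.130\ldots$ in $\mathcal S_0$.
- For every $H$ they obtain $D=1/2$, assuming GRH and, in degrees at least 3, the Ramanujan conjecture.
- For every $H\ge2$, Sourmelidis [Sm, Theorem 1.1] obtains unconditionally $D=\frac1{2(H-1)}$ in degree one and $D=\frac{1/2-\theta}{(3+\theta)(H-1)}=\frac{0.125\ldots}{H-1}$ in $\mathcal S_0$.

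A proof of GRH for Dirichlet $L$-functions was announced in November 2026 (see [Hu, reference 1]). I have not examined it and do not use it. It would make $D=1/2$ unconditional in degree one.

**Theorem.** *Let $L_1,\dots,L_H$ be distinct, and suppose we are in one of the following cases.*

- **(a)** *All $L_j\in\mathcal S_0$ have degree one, and $D=2$.*
- **(b)** *All $L_j\in\mathcal S_0$, the cusp forms have trivial nebentypus, and $D=(1-2\theta)\log2=0.541\ldots$*
- **(c)** *All $L_j\in\mathcal S_0$, and $D=\frac15\log\frac{27}{17}=0.092\ldots$*
- **(d)** *The $L_j$ are attached to unitary cuspidal representations of $\mathrm{GL}(d_j)$ over $\mathbb Q$, they satisfy GRH, those with $d_j\ge3$ satisfy the Ramanujan conjecture, and $D=2$.*

*Let $z\in\mathbb C^H$ satisfy $|z|^2=\sum|z_j|^2\le D$. Then for every large $T$ there is $t\in[T,2T]$ such that no $L_j$ vanishes on $[\frac12,\infty)+it$ and*

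$$\log L_j(\tfrac12+it)=(z_j+o(1))V\qquad(1\le j\le H).$$

*In particular, taking $z_j=\sqrt{D/H}$, the bound (1) holds.*

Logarithms are defined by horizontal continuation from $+\infty$. Cases (a)–(c) are unconditional.

**What is new.**

1. The factor $H-1$ lost in [Sm] is removed for all of $\mathcal S_0$. The constant in (c) improves on [Sm] when $H\ge3$.
2. In (a) and (b), the unconditional constant exceeds the one previously known for general $H$ under GRH. In (a) and (d) it is four times as large, and it exceeds Soundararajan's constant on $[T,2T]$ even for $H=1$.
3. The moduli and arguments can be prescribed independently. For example, (a) gives $\arg\zeta(\frac12+it)=\Omega_\pm(\sqrt{\log t/\log\log t})$ without using RH. Tsang's unconditional theorem [Ts] has exponent $1/3$ in place of $1/2$.

I do not obtain the extra factor $\sqrt{\log\log\log T}$ known for $\zeta$ alone on longer intervals [BS, BT].

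**Method.** The resonator is supported on rationals rather than integers, which doubles $D$. A similar two-sided structure appears in the Gál sets of [BT]. A counting argument (Lemma 5) controls the twisted second moment in degree one for this very long resonator.

We then show that each $L_j$ separately is close to a short Euler product for almost all $t$, with respect to the resonator measure. A union bound therefore replaces Hölder's inequality, and nothing is lost as $H$ grows. This step adapts the mollifier argument of Selberg and of Radziwiłł–Soundararajan [RS]. Gabriel's convexity theorem is applied with a resonator as in [Sm], and primes with large coefficients are discarded as in [HL].

## 2. Notation and quoted results

Put $y=\log T$ and $\ell=\log y$, so that $V^2=y/\ell$. The letter $Y$ denotes a fixed small positive power of $T$, chosen in §3.

Let $L(s)=\sum\lambda(n)n^{-s}$ be any one of the $L_j$. Let $d$ be its degree, and write $1/L(s)=\sum\mu_L(n)n^{-s}$. The Euler factor at $p$ is $\prod_\alpha(1-\alpha p^{-s})^{-1}$, and in all four cases

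$$|\alpha|\le p^\theta,\qquad|\alpha|\le1+|\lambda(p)|.\tag{2}$$

For $d=2$, the first bound is [KS], and the second holds because the product of the two roots has modulus at most 1. The function $L$ grows polynomially in vertical strips, and its functional equation gives

$$|L(\tfrac12-u+it)|\ll T^{du}|L(\tfrac12+u+it)|\qquad(0\le u\le1,\ t\asymp T).\tag{3}$$

**Lemma 1.** *We have*

$$\sum_{p\le x}\lambda_j(p)\overline{\lambda_k(p)}\frac{\log p}p=(\mathbf 1_{j=k}+o(1))\log x,\qquad\sum_{p\le x}|\lambda_j(p)|^4\frac{\log p}p\ll\log x.$$

*Proof.* The Rankin–Selberg convolution of $L_j$ with the dual of $L_k$ has a simple pole at 1 if $j=k$. Otherwise it is regular and nonzero there [Sh]. By (2), higher prime powers contribute $O(1)$ to its logarithmic derivative. Hence, for $0\ne c\in\mathbb C^H$,

$$\sum_p\Big|\sum_jc_j\lambda_j(p)\Big|^2\frac{\log p}{p^{1+\sigma}}\sim\frac{|c|^2}\sigma\qquad(\sigma\downarrow0).$$

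Karamata's Tauberian theorem and polarization give the first claim.

The second claim needs proof only for $d=2$. At unramified primes, $|\lambda(p)|^2-1$ is the coefficient of the adjoint lift [GJ]. The negative logarithmic derivative of the Rankin–Selberg square of that lift has nonnegative coefficients and is $O(1/\sigma)$ at $1+\sigma$. Take $\sigma=1/\log x$. ∎

### Mean values

For a positive rational $x=a/b$ in lowest terms, put $h(x)=ab$. The function $h$ is submultiplicative, and

$$|\log x|\ge\tfrac12h(x)^{-1/2}\qquad(x\ne1).\tag{4}$$

The Montgomery–Vaughan theorem [MV] therefore gives, for any interval $\mathcal I$,

$$\int_{\mathcal I}\Big|\sum_{h(x)\le Q}c(x)x^{-it}\Big|^2dt=(|\mathcal I|+O(Q))\sum|c(x)|^2.\tag{5}$$

Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ multiplicatively to $\mathbb Q_{>0}$. **Inside $\mathbb E$ or the $L^2$ norm $\|\cdot\|$, a series $\sum c(x)x^{-s}$ stands for $\sum c(x)X(x)x^{-s}$.** If no argument is shown, then $s=0$.

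By Parseval, the norm of a product cannot decrease when the coefficients of its factors are replaced by upper bounds for their moduli. We call this *majorization*.

If $F$ is holomorphic on the $r$-neighbourhood $\mathcal K_r$ of a set $\mathcal K$, then

$$\sup_{\mathcal K}|F|^k\le\frac1{\pi r^2}\iint_{\mathcal K_r}|F|^k\qquad(k=1,2).\tag{6}$$

### The twisted second moment in cases (a)–(c)

Let $\gamma(s)$ be the gamma factor of $L$, including the conductor, and put

$$g(w,t)=\frac{\gamma(\frac12+w+it)\overline{\gamma(\frac12+\bar w+it)}}{|\gamma(\frac12+it)|^2},\qquad U(x,t)=\frac1{2\pi i}\int_{(1)}x^{-w}g(w,t)e^{w^2}\frac{dw}w.$$

For $t\asymp T$, the approximate functional equation [IK, §5.2] is

$$|L(\tfrac12+it)|^2=2\sum_{m,n}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}\Big(\frac mn\Big)^{-it}U(mn,t)+O(T^{-100}).\tag{7}$$

For $-\frac14\le\Re w\le1$, the function $g$ is holomorphic and $g\ll T^{d\Re w}e^{O(|w|)}$. Also $x^jt^k\partial_x^j\partial_t^kU\ll(1+x/T^d)^{-N}$ for all fixed $j,k,N$. Both bounds follow from Stirling's formula.

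Fix a smooth $\Phi\ge0$ supported in $[\frac12,4]$ and equal to 1 on $[\frac34,3]$. For $q\in\mathbb Q_{>0}$, define the off-diagonal term

$$\mathcal E(q)=\frac2T\sum_{qm\ne n}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}\int\Phi(t/T)\Big(\frac{qm}n\Big)^{-it}U(mn,t)\,dt.$$

If $d=1$, repeated integration by parts and summation over $\gcd(m,n)$ give

$$\mathcal E(q)\ll y\sum_{\xi\in\Xi(q)}h(\xi)^{-1/2}+T^{-100},\tag{8}$$

where $\Xi(q)=\{\xi\in\mathbb Q_{>0}:h(\xi)\le TY,\ 0<|\log(q\xi)|\le Y/T\}$.

If $d=2$ and $h(q)\le T$, then

$$\mathcal E(q)\ll Yh(q)^\beta T^{-\kappa},\qquad(\beta,\kappa)=\begin{cases}(\frac12,\frac12-\theta)&\text{in case (b)},\\(\frac{17}{20},\frac1{10})&\text{in case (c)}.\end{cases}\tag{9}$$

In case (b), this is Andersen–Thorner [AT, Proposition 3.4], applied with $2T$ in place of $T$. Their statement has two shifts of size $O(1/y)$ whose sum is $\gg1/y$ in modulus. Taking the shifts equal and applying the maximum principle removes them.

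In case (c), we use Harcos [Ha, Theorem 1], which allows any level and nebentypus. Let $(a,b)=1$ and $k\ne0$. Let $F$ be supported on $x_1,x_2\asymp Q$, with partial derivatives of order $n$ bounded by $O_n((\Delta/Q)^n)$, where $\Delta\ge1$. His theorem gives

$$\sum_{am-bn=k}\lambda(m)\overline{\lambda(n)}F(am,bn)\ll\Delta^{11/10}(ab)^{-1/10}Q^{9/10+\epsilon}.$$

Write $q=a/b$ and split $\mathcal E(q)$ by a smooth dyadic partition. Up to a negligible error, only $am\asymp bn\asymp Q\ll\sqrt{ab}\,T^{1+\epsilon}$ and $0<|k|\ll QT^{\epsilon-1}$ occur, where $k=am-bn$. After writing $qm/n=1+k/(bn)$, the weight is $\sqrt{ab}/Q$ times such an $F$, with $\Delta=T^\epsilon$. Summing over $k$ and $Q$ gives $O((ab)^{17/20}T^{-1/10+O(\epsilon)})$, which proves (9).

## 3. The resonator

Fix $\varepsilon>0$. We will find $t$ with $|\log L_j(\frac12+it)-z_jV|\le C_0H\varepsilon V$ for all $j$, where $C_0$ is absolute. This suffices. By perturbing $z$, we may assume $|z|^2<D$.

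For $u\ge1$, let $\omega(u)=u$ in cases (a) and (d), and $\omega(u)=(2\beta+1)u-1$ in cases (b) and (c). Put

$$I=\int_1^\infty\frac{du}{u\,\omega(u)},\qquad f(u)=\frac1{I\omega(u)},\qquad\text{so that}\quad\int_1^\infty f(u)\frac{du}u=1.$$

In (a) and (d), $I=1$. In (b) and (c), $I=\log(1+\frac1{2\beta})$ and $D=2\kappa I$.

For a large constant $A$, let $P$ be the set of primes $y<p\le y^A$ with $\max_j|\lambda_j(p)|\le A$. Put

$$r_p=\frac V{\sqrt p}\,f\Big(\frac{\log p}\ell\Big)\sum_kz_k\overline{\lambda_k(p)},\qquad m_j=\sum_{p\in P}\frac{\lambda_j(p)r_p}{\sqrt p}.$$

By Lemma 1 and partial summation, for any $\phi\in C^1[1,A]$,

$$\sum_{y<p\le y^A}\frac{\lambda_j(p)\overline{\lambda_k(p)}}p\,\phi\Big(\frac{\log p}\ell\Big)\longrightarrow\mathbf 1_{j=k}\int_1^A\phi(u)\frac{du}u.\tag{10}$$

The primes of $(y,y^A]$ omitted from $P$ change $m_j$ by

$$\ll VA^{-2}\sum_{y<p\le y^A}\frac{\max_k|\lambda_k(p)|^4}p\ll\frac VA,$$

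with constants independent of $A$. We can therefore fix $A$ so that, for large $T$,

$$|m_j-z_jV|\le\varepsilon V.\tag{11}$$

Until §6, implied constants may depend on all fixed parameters. By (2), the local roots at $p\in P$ are bounded. Also,

$$\sum_{p\in P}\frac1p\ll1,\qquad r_p\ll\frac V{\sqrt p}=o\big(\sqrt{y/p}\big),\qquad\sum_{p\in P}\frac{|r_p|}{\sqrt p}\ll V,\qquad\sum_{p\in P}|r_p|^2\ll V^2.\tag{12}$$

With $c_p=\sqrt{1-|r_p|^2/2}$, define

$$R_\infty(s)=\prod_{p\in P}\Big(c_p+\frac{\overline{r_p}}2p^{-s}+\frac{r_p}2p^s\Big)=\sum_x\rho(x)x^{-s},\qquad R^*(s)=\sum_x|\rho(x)|x^{-s}.$$

In the random model, $R_\infty$ is real and $R_\infty^2$ is a probability density. Under this density the $X(p)$ remain independent, and $X(p)^k$ has mean $c_pr_p$, $r_p^2/4$ or $0$ according as $k=1$, $k=2$ or $k>2$. The same holds for $(R^*)^2$, with $|r_p|$ in place of $r_p$.

A *$P$-unit* is a positive rational composed of primes of $P$. For a $P$-unit $x$, put

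$$\Omega(x)=\sum_p|v_p(x)|,\qquad h_1(x)=y^{\Omega(x)},\qquad h_2(x)=\prod_p(p/y)^{|v_p(x)|}.$$

Both $h_1$ and $h_2$ are submultiplicative and at least 1, and $h=h_1h_2$. Rankin's trick gives

$$\sum_{h_1(x)\le T}\frac1{h_2(x)}\le\ell^{y/\ell}\prod_{p\in P}\Big(1+2\sum_{k\ge1}\Big(\frac y{p\ell}\Big)^k\Big)\le\ell^{y/\ell}e^{O(y/\ell)}\ll Y.\tag{13}$$

### Truncation

The numbers $|\rho(x)|^2$ form a probability distribution. Under it the $v_p(x)$ are independent, and each takes the values $1$ and $-1$ with probability $|r_p|^2/4$ apiece.

By (12), the variables $\log x$, $\log h_1(x)$ and $\log h_2(x)$ have variance $O(y\ell)$. The first has mean zero. By (10), the other two have means at most

$$\Big(\frac{|z|^2}2\int_1^\infty f(u)^2\frac{du}u+o(1)\Big)y\quad\text{and}\quad\Big(\frac{|z|^2}2\int_1^\infty f(u)^2(u-1)\frac{du}u+o(1)\Big)y.$$

In (a) and (d), both integrals equal $\frac12$, and $|z|^2/4<\frac12$. In (b) and (c), it follows that $\log(h^{2\beta}h_2)$ has mean at most $(|z|^2/(2I)+o(1))y$, and $|z|^2/(2I)<\kappa$.

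For $\eta>0$, let $\mathcal X$ be the set of $P$-units satisfying

$$|\log x|\le y^{3/4},\qquad h_1(x),h_2(x)\le T^{1/2-\eta},\tag{14}$$

and, in cases (b) and (c), also

$$h(x)^{2\beta}h_2(x)\le T^{\kappa-\eta}.\tag{15}$$

Condition (15) implies $h(x)\le T^{1/2-\eta}$, and hence the height conditions in (14). By Chebyshev's inequality we can fix a small $\eta$ such that $\sum_{x\in\mathcal X}|\rho(x)|^2=1-o(1)$. Define

$$Y=T^{\eta/100},\qquad R(s)=\sum_{x\in\mathcal X}\rho(x)x^{-s},\qquad d\nu(t)=\frac{|R(it)|^2}T\,dt\quad\text{on }[T,2T-1].$$

Since $h(x)\le T^{1-2\eta}$ on $\mathcal X$, formula (5) shows that $\nu$ has mass $1+o(1)$.

A property holds *typically* if it fails on a set of $\nu$-measure $o(1)$. A polynomial $B(s)=\sum_{x\in\mathcal X}b(x)x^{-s}$ is *dominated* if $|b(x)|\le|\rho(x)|$ for all $x$.

### The primes in $P$

Let $L=L_j$, and let $L_P$ be its Euler product over $P$. Put

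$$S(s)=\sum_{p\in P}\frac{\lambda(p)}{p^s},\qquad K=\Big\lfloor\frac{\log Y}{A\ell}\Big\rfloor\asymp V^2,\qquad M(s)=\sum_{\substack{p\mid n\Rightarrow p\in P\\\Omega(n)\le K}}\frac{\mu_L(n)}{n^s}.$$

The polynomial $M$ has length at most $Y$. Its coefficients agree with those of $1/L_P$ for $n\le Y_0:=Y^{1/A}$. For $\Re s\ge\frac12$ we have $\log L_P=S+O(1)$.

**Lemma 2.** *Uniformly for $\Re w\ge-1/\ell$,*

$$\int|S(\tfrac12+w+it)|^2d\nu\ll V^2.$$

*Uniformly for $|w|\le y^{-1/5}$,*

$$\int|S(\tfrac12+w+it)-m_j|^2d\nu=o(V^2).$$

*Proof.* By (5), it suffices to bound the corresponding norms in the random model. Let

$$S^*=|m_j|+\sum_{p\in P}|\lambda(p)|p^{-1/2+1/\ell}X(p).$$

Under the density $(R^*)^2$, this variable has mean $O(V)$ and, by independence, fourth central moment $O(1)$. Thus $\||S^*|^kR^*\|\ll V^k$ for $k=1,2$. Majorization gives the first claim.

For the second, put $F=S(\frac12+w)-m_j$. Under the density $R_\infty^2$, it has variance $O(1)$ and mean

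$$\sum_{p\in P}\frac{\lambda(p)r_p}{\sqrt p}(c_pp^{-w}-1)=o(V).$$

So $\|FR_\infty\|=o(V)$. The difference $E=R_\infty-R$ has $\|E\|=o(1)$. Cauchy–Schwarz and majorization give

$$\|FE\|^2\le\big\||F|^2E\big\|\,\|E\|\le\big\||S^*|^2R^*\big\|\,\|E\|=o(V^2).\qquad∎$$

**Lemma 3.** *Typically, $|(L_PM)(\frac12+w+it)-1|\le\frac12$ for all $w$ with $0\le\Re w\le3$ and $|\Im w|\le2$.*

*Proof.* By Lemma 2, (6) with $r=1/\ell$, and Markov's inequality, typically $|S|\le y^{9/10}$ throughout this region.

Now $M(s)$ is the sum of the Taylor coefficients of degree at most $K$ of

$$\xi\longmapsto\prod_{p\in P}\prod_\alpha(1-\xi\alpha p^{-s}).$$

For $|\xi|\le2$, this function equals $\exp(-\xi S(s)+O(1))$. Cauchy's estimates give $L_PM-1\ll2^{-K}e^{3|S|}=o(1)$. ∎

**Lemma 4.** *If $B$ is dominated and $\Re w\ge-1/\ell$, then*

$$\|L_P(\tfrac12+w)M(\tfrac12)B\|\ll\exp\big(O(V\min(1,\ell|w|))\big).$$

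*Proof.* Let $G\ge0$ be multiplicative and supported on integers composed of primes of $P$. Suppose $G(p^k)\le(C_1/\sqrt p)^k$ for a constant $C_1$. By independence,

$$\Big\|R^*\sum_nG(n)X(n)\Big\|^2=\prod_{p\in P}\big(1+2G(p)c_p|r_p|+O(1/p)\big)\ll\exp\Big(2\sum_{p\in P}G(p)|r_p|\Big).\tag{16}$$

The moduli of the coefficients of $L_P(\frac12+w)/L_P(\frac12)$ form such a function, with

$$G(p)=|\lambda(p)(p^{-w}-1)|p^{-1/2}\ll p^{-1/2}\min(1,\ell|w|).$$

By (12) and (16), the lemma holds with $1/L_P$ in place of $M$.

The coefficients of $L_P(\frac12+w)(M-1/L_P)(\frac12)$ are bounded by $2^{-K}G(n)$, where now $G$ is the convolution of $|\lambda(n)|n^{-1/2+1/\ell}$ and $2^{\Omega(n)}|\mu_L(n)|n^{-1/2}$, restricted to $P$. By (16), this part contributes $2^{-K}e^{O(V)}=o(1)$. ∎

## 4. The weighted second moment

The next lemma is what allows $D=2$ in case (a).

**Lemma 5.** *Let $\mathcal Q$ be the set of $P$-units with $h_1(q),h_2(q)\le T^{1-\eta}$. Then*

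$$\sum_{q\in\mathcal Q}\ \sum_{\xi\in\Xi(q)}\frac1{\sqrt{h_2(q)h(\xi)}}\ll Y^5T^{-\eta/2}.$$

*Proof.* Take a pair $(q,\xi)$ in the sum. Write $q=\pi_1\cdots\pi_k$, where $k=\Omega(q)$, $\pi_i=p_i^{\pm1}$ and $p_1\ge\dots\ge p_k$.

By (4), $h(q\xi)\ge T^2/(4Y^2)>T$. So there is a least $n\ge0$ with $h(\xi\pi_1\cdots\pi_n)\ge T$. Put

$$q_1=\pi_1\cdots\pi_n,\qquad q_2=q/q_1,\qquad x=\xi q_1.$$

Since $h(\xi)\le TY$ and every $p_i\le Y$, we have $T\le h(x)\le TY$.

The ordering of the primes gives

$$h_1(q_1)h_2(q_2)=y^n\prod_{i>n}\frac{p_i}y\le\max(h_1(q),h_2(q))\le T^{1-\eta}.\tag{17}$$

Indeed, if $p_i\le y^2$ for all $i>n$, the left side is at most $y^k=h_1(q)$. Otherwise $y<p_i/y$ for all $i\le n$, and the left side is at most $h_2(q)$.

Write $x=a/b$ and $q_1=a'/b'$ in lowest terms. Put $q_3=\gcd(a,a')/\gcd(b,b')$ and $q_4=q_1/q_3$. Then

$$h(\xi)=\frac{h(x)h(q_4)}{h(q_3)},\qquad h_2(q)=h_2(q_2)h_2(q_3)h_2(q_4).$$

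Using $h_1(q_3)\le h_1(q_1)$, $h(q_4)\ge h_2(q_4)$ and (17), we obtain

$$\frac1{h_2(q)h(\xi)}=\frac{h_1(q_3)}{h(x)h_2(q_2)h_2(q_4)h(q_4)}\le\frac{T^{-\eta}}{h_2(q_2)^2h_2(q_4)^2}.$$

The pair $(q,\xi)$ is determined by $(q_2,q_4,x,q_3)$. Given $q_2$, the condition $|\log(xq_2)|\le Y/T$ and (4) leave $O(Y^2)$ choices for $x$. Given $x$, the divisor bound leaves $O(Y)$ choices for $q_3$. Taking square roots and summing over $q_2$ and $q_4$ with (13) proves the lemma. ∎

**Proposition 6.** *In cases (a)–(c), uniformly for dominated $B$,*

$$\frac1T\int\Phi(t/T)\,\big|(LM)(\tfrac12+it)B(it)\big|^2dt\ll y.$$

*Proof.* Write $|M(\frac12+it)B(it)|^2=\sum_qC(q)q^{-it}$ and insert (7). Since $\mu_L(n)\ll\sqrt n$, the coefficients of $M(\frac12+s)$ have $\ell^1$ norm $O(Y)$. In particular $\sum|C(q)|\ll T^2$, so the errors $O(T^{-100})$ are negligible.

*Off-diagonal terms for $d=1$.* By (14), $C$ is supported on $\mathcal Q$. The coefficient of $q^{-it}$ in $|B(it)|^2$ is bounded by the corresponding coefficient in $R^*(it)^2$. By (12), that is at most $\prod_p|r_p|^{|v_p(q)|}\le h_2(q)^{-1/2}$.

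Since $h_2(qn/m)\ge h_2(q)/Y^2$ for the indices $m,n$ of $M$, we get $C(q)\ll Y^3h_2(q)^{-1/2}$. By (8) and Lemma 5,

$$\sum_q|C(q)\mathcal E(q)|\ll yY^8T^{-\eta/2}=o(1).$$

*Off-diagonal terms for $d=2$.* By (15), $h(q)\le T$ on the support of $C$. Cauchy–Schwarz, (15) and (13) give

$$\sum_q|C(q)|h(q)^\beta\ll Y^4\Big(\sum_{x\in\mathcal X}|\rho(x)|h(x)^\beta\Big)^2\le Y^4\sum_{x\in\mathcal X}h(x)^{2\beta}\ll Y^5T^{\kappa-\eta}.$$

By (9), these terms contribute $O(Y^6T^{-\eta})=o(1)$.

*Diagonal terms.* Let $Z(w)=\sum|\lambda(n)|^2n^{-1-2w}$, and let $Z_P$ be its Euler product over $P$. By Rankin–Selberg theory, $Z$ continues to $\Re w\ge-\frac1{10}$ with polynomial growth, and its only pole there is a simple one at 0. For $\Re w\ge-1/\ell$, we have $|Z_P(w)|=\prod_{p\in P}|1+O(1/p)|\asymp1$.

The terms with $qm=n$ sum to

$$\frac2T\int\Phi(t/T)\,\frac1{2\pi i}\int_{(1)}g(w,t)e^{w^2}\frac{Z(w)}{Z_P(w)}W(w)\frac{dw}w\,dt,$$

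where

$$W(w)=\mathbb E\Big[L_P(\tfrac12+w)\overline{L_P(\tfrac12+\bar w)}\,|M(\tfrac12)B|^2\Big].$$

The function $W$ is holomorphic for $\Re w\ge-1/\ell$. By Lemma 4 and Cauchy–Schwarz, it is $O(e^{O(V)})$ there, and it is $O(1)$ for $|w|\le1/y$.

Move the inner integral to $\Re w=-1/\ell$. The new integral is $\ll\ell^2e^{-V^2+O(V)}=o(1)$. The residue at 0, written as an integral over $|w|=1/y$, is $O(y)$. ∎

## 5. Typical values near the critical line

Put $\delta=y^{-9/10}$ and

$$\mathcal R=\{w:\ \delta\le\Re w\le9\delta,\ |\Im w|\le y^{-1/4}\}.$$

**Proposition 7.** *For each $j$, typically $L_j(\frac12+w+it)\ne0$ for $\Re w\ge\delta$, $|\Im w|\le1$, and*

$$|\log L_j(\tfrac12+w+it)-z_jV|\le3\varepsilon V\qquad(w\in\mathcal R).$$

*Proof.* Apply Lemma 2, (6) with $r=y^{-1/5}/2$, and (11). They show that typically $|S(\frac12+w+it)-z_jV|\le2\varepsilon V$ on $\mathcal R$. It remains to prove the nonvanishing and to show that typically $|\log L-S|\le\varepsilon V$ there.

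**Cases (a)–(c).** Let $N_1=\sum\lambda(n)n^{-s}$ and $N_2=\sum\mu_L(n)n^{-s}$, both summed over $n\le Y$ having no prime factor in $P$. Put

$$F_1=LM-N_1,\qquad F_2=LMN_2-1.$$

The Dirichlet coefficients of $F_1$ and $F_2$ are $O(\sqrt n)$ and vanish for $n\le Y_0$.

Let $B$ be dominated, $\Re w\ge0$ and $k\in\{1,2\}$. By (5), independence, (2) and Lemma 1,

$$\frac1T\int_{T/2}^{4T}|N_k(\tfrac12+w+it)B(it)|^2dt\ll\|N_k(\tfrac12)\|^2\ll\exp\Big(\sum_{p\le Y}\frac{|\lambda(p)|^2}p\Big)\ll y^2.\tag{18}$$

Together with Proposition 6 and Cauchy–Schwarz, this gives

$$\frac1T\int_{3T/4}^{3T}|F_k(\tfrac12+it)|\,|B(it)|^2dt\ll y^2.\tag{19}$$

Fix $w=u+iv$ with $0<u\le4$ and $|v|\le4$. In the strip $0\le\Re s\le5$, define the holomorphic functions

$$\Psi(s)=\frac1{\sqrt\pi}\int_{0.9T}^{2.1T}e^{(s-i\tau)^2}d\tau,\qquad\phi(s)=\frac{s-\frac12}{s+\frac12}F_k(\tfrac12+s)R(s-w)^2\Psi(s).$$

The function $\Psi$ is bounded. It equals $1+o(1)$ for $T-4\le\Im s\le2T+4$, and it is $O(e^{-c(T^2+|s|^2)})$, for some $c>0$, when $\Im s\notin[3T/4,3T]$.

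Let $J(\sigma)=T^{-1}\int_{\mathbb R}|\phi(\sigma+it)|\,dt$. By the first condition in (14), the polynomial

$$s\longmapsto e^{-|\sigma-u|y^{3/4}}R(s+\sigma-w)$$

is dominated. Hence (19) gives $J(0)\ll y^2e^{2uy^{3/4}}$. Since $F_k(\frac{11}2+it)\ll Y_0^{-4}$, formula (5) gives $J(5)\ll Y_0^{-4}e^{10y^{3/4}}\ll Y_0^{-3}$.

Gabriel's convexity theorem [Ga] states that $J(u)\le J(0)^{1-u/5}J(5)^{u/5}$. Therefore

$$\int|F_k(\tfrac12+w+it)|\,d\nu\ll J(u)\ll y^2Y_0^{-u/2}.\tag{20}$$

Let $\mathcal B=\{\delta/2\le\Re w\le3,\ |\Im w|\le2\}$. Apply (6) with $r=\delta/4$ to (20) and (18). With all functions evaluated at $\frac12+w+it$, we get

$$\int\sup_{w\in\mathcal B}|F_k|\,d\nu\ll y^4Y_0^{-\delta/8}=o(1),\qquad\int\sup_{w\in\mathcal B}|N_k|^2d\nu\ll y^4.$$

So typically $|F_k|\le\frac12$ and $|N_k|\le y^3$ on $\mathcal B$, for $k=1,2$. These inequalities imply $\frac12y^{-3}\le|LM|\le2y^3$. By Lemma 3, typically

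$$y^{-4}\le|L/L_P|\le y^4\qquad\text{on }\mathcal B.$$

This proves the nonvanishing, and it shows that $\log(L/L_P)$ has real part $O(\ell)$ on $\mathcal B$.

For $\delta\le u\le2$ and $|v|\le1$, apply Borel–Carathéodory on the disc with centre $u+iv$ and radius $u/2$. The derivative of $\log(L/L_P)$ at the centre is then $O(\ell/u)$. Integrating from $u=2$ gives $\log L-S\ll\ell^2=o(V)$, as required.

**Case (d).** The nonvanishing follows from GRH. Write $-L'/L=\sum\Lambda_L(n)n^{-s}$, and put $x=\sqrt Y$ and $\psi(n)=\min(1,\log(Y/n)/\log x)$. Selberg's explicit formula, proved as in [Ti, Theorem 14.20], is

$$\frac{L'}L(s)=-\sum_{n\le Y}\frac{\Lambda_L(n)\psi(n)}{n^s}+\frac1{\log x}\sum_\varrho\frac{x^{\varrho-s}-x^{2(\varrho-s)}}{(s-\varrho)^2}.$$

Here $\varrho$ runs over all zeros, and a pole is counted with negative sign.

For $\Re s\ge\frac12+\frac\delta2$ and $\Im s\asymp T$, the last term is $O(\delta^{-2}yx^{1/2-\Re s})$. This follows from GRH and the standard bound for the number of zeros in a unit interval. Integrating horizontally gives

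$$\log L(s)=\sum_{2\le n\le Y}\frac{\Lambda_L(n)\psi(n)}{n^s\log n}+o(1)=S(s)+N_3(s)+O(1),$$

where $N_3$ collects the powers of primes outside $P$.

By (5), independence, (2) and Lemma 1, we have $\int|N_3(\frac12+w+it)|^2d\nu\ll\ell$ for $\Re w\ge0$. Then (6) with $r=\delta/2$ gives

$$\int\sup_{w\in\mathcal R}|N_3|^2d\nu\ll\delta^{-1}y^{-1/4}\ell=o(V^2).$$

Markov's inequality completes the proof. ∎

## 6. Proof of the Theorem

The measure $\nu$ has mass $1+o(1)$ and $H$ is fixed. So some $t_0\in[T,2T-1]$ satisfies Proposition 7 for every $j$. Put

$$G_j(w)=e^{-z_jV}L_j(\tfrac12+it_0+w).$$

On $\mathcal R$ we have $e^{-3\varepsilon V}\le|G_j|\le e^{3\varepsilon V}$. Since $T^\delta=e^{o(V)}$, the bound (3) gives $|G_j|\le e^{(3\varepsilon+o(1))V}$ on both vertical sides of the rectangle

$$|\Re w|\le9\delta,\qquad|\Im w|\le y^{-1/4}.$$

Apply the maximum principle to $G_j(w)\exp(y^{7/4}w^2)$ on this rectangle. The exponential factor has modulus at most $1+o(1)$ throughout, and it equals $1+o(1)$ for $|w|\le9\delta$. On the horizontal sides it is $O(\exp(-y^{5/4}))$, while $G_j\ll T^{O(1)}$. It follows that

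$$|G_j(w)/G_j(\delta)|\le e^{7\varepsilon V}\qquad(|w-\delta|\le8\delta).$$

From here on, all implied constants are absolute. By Jensen's formula, $G_j$ has $O(\varepsilon V)$ zeros $\varrho$ with $|\varrho-\delta|\le4\delta$. Landau's lemma [Ti, §3.9, Lemma α] gives

$$\frac{G_j'}{G_j}(w)=\sum_\varrho\frac1{w-\varrho}+O\Big(\frac{\varepsilon V}\delta\Big)\qquad(|w-\delta|\le2\delta).$$

The area integral of $|w-\varrho|^{-1}$ over a square of side $\delta$ is $O(\delta)$. Hence

$$\frac1\delta\int_0^\delta\sum_{j\le H}\int_0^\delta\Big|\frac{G_j'}{G_j}(u+iv)\Big|\,du\,dv\ll H\varepsilon V.$$

Choose $v\in[0,\delta]$ for which the sum over $j$ is $O(H\varepsilon V)$, and put $t=t_0+v\in[T,2T]$.

The integrals in $u$ are finite, so no $L_j$ vanishes on $[\frac12,\frac12+\delta]+it$. Each $\log L_j$ changes by $O(H\varepsilon V)$ along this segment. Since $\delta+iv\in\mathcal R$, Proposition 7 gives the nonvanishing on the rest of the ray, and

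$$|\log L_j(\tfrac12+it)-z_jV|\ll H\varepsilon V\qquad(1\le j\le H).$$

As $\varepsilon>0$ was arbitrary, the Theorem follows. ∎
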